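\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Exp}[1]{\langle #1\rangle}

\title{A short proof of Gaussian asymptotics\\ for the high-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakai proved that the critical two-point function of the ferromagnetic Ising
model is asymptotic to a multiple of $|x|^{2-d}$, for the nearest-neighbor model
with $d\gg4$ and for sufficiently spread-out models with $d>4$. His proof, in
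its corrected form, needs a lace expansion for random currents and a second
expansion for the coefficients of the first. We replace both by one linear
inequality, which follows from the inequalities of Griffiths and Lebowitz and is
solved by Cauchy--Schwarz. It bounds the inverse of the two-point function
pointwise by the $3/2$ power of a chain of bubbles. From this we recover the
theorem for both models at once, with relative error $O(|x|^{-2+\eps})$ and
without reflection positivity.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Model and background}

Let $d>4$, and let $o$ be the origin of $\Zd$. A function on $\Zd$ is called
\emph{symmetric} if it is invariant under permutations and sign changes of the
coordinates. The spin-spin coupling is a symmetric, finitely supported function
$J\ge0$ with $J(o)=0$ whose support generates $\Zd$. We normalize it by
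$\sum_xJ(x)=1$, which only rescales the temperature. The two main examples are
\begin{align}\label{eq:models}
J(x)=\tfrac1{2d}\one\{|x|=1\}\quad\text{(nearest-neighbor)},&&
J(x)\propto\mu(x/L)\quad\text{(spread-out)},
\end{align}
where $\mu$ is a bounded, piecewise continuous, symmetric probability density on
$[-1,1]^d\setminus\{o\}$ and $L$ is large.

For a finite $\Lambda\subset\Zd$, an inverse temperature $p\ge0$ and a field
$h\ge0$, let $\Exp{\cdot}_{p,h;\Lambda}$ be the average over
$\vp\in\{\pm1\}^\Lambda$ with weight proportional to
\[
\exp\Big(p\sum_{\{x,y\}\subset\Lambda}J(x-y)\vp_x\vp_y+ph\sum_{x\in\Lambda}\vp_x\Big).
\]
The two-point function, the susceptibility and the magnetization are
\begin{align*}
G_p(x)=\lim_{\Lambda\uparrow\Zd}\Exp{\vp_o\vp_x}_{p,0;\Lambda},&&
\chi_p=\sum_xG_p(x),&&
M_{p,h}=\lim_{\Lambda\uparrow\Zd}\Exp{\vp_o}_{p,h;\Lambda}.
\end{align*}
There is a critical point $\pc\in(0,\infty)$ such that $\chi_p<\infty$ for
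$p<\pc$ and $\chi_{\pc}=\infty$ \cite{a82,abf87,s80}. The \emph{bubble condition}
$\sum_xG_{\pc}(x)^2<\infty$ implies the mean-field behavior
\cite{a82,abf87,af86,ag83}
\begin{align}\label{eq:MF}
M_{p,0+}\stackrel{p\downarrow\pc}{\asymp}(p-\pc)^{1/2},&&
\chi_p\stackrel{p\uparrow\pc}{\asymp}(\pc-p)^{-1},&&
M_{\pc,h}\stackrel{h\downarrow0}{\asymp}h^{1/3}.
\end{align}
For reflection-positive couplings, the bubble condition follows from the
infrared bound of \cite{fss76}. That method does not cover general $J$, and it
does not give the asymptotics of $G_{\pc}$.

Sakai \cite{s07} obtained the asymptotics for the models \eqref{eq:models}
through a lace expansion in the random-current representation. The proof of a
key combinatorial lemma \cite[Lemma~4.2]{s07} was later found to be flawed. He
repaired the argument in \cite{s22} by expanding the expansion coefficients a
second time, and carried out the resulting estimates for the spread-out model.
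The model-independent part of the proof, originally taken from \cite{h08,hhs03},
has since been simplified by Liu and Slade \cite{ls24a,ls24b}, who take Sakai's
bounds as input. Kamijima and Sakai \cite{ks25} derived another expansion, whose
coefficients again call for a second expansion. Duminil-Copin, Markar, Panis and
Slade \cite{dmps26} avoid expansions altogether; for the spread-out model they
obtain an upper bound of order $|x|^{-(d-2-\eps)}$, but not the asymptotics.

The work closest to ours in method is that of Brydges, Helmuth and Holmes
\cite{bhh21} on the weakly coupled $|\vp|^4$ model. They build a lace expansion on
the random-walk representation of Brydges, Fr\"ohlich and Spencer \cite{bfs82},
and control the self-interaction of the walk by correlation inequalities. We
start from the same idea, in a form adapted to $\pm1$ spins. Our aim is to reach
Sakai's theorem from there without defining expansion coefficients or estimating
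diagrams order by order.

\subsection{Main results}

From now on $h=0$. We write $\delta(x)=\delta_{o,x}$, $*$ for convolution on
$\Zd$, $f^{*0}=\delta$, and $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ for
$k\in\Td=(-\pi,\pi]^d$. Integrals over $\Td$ are normalized to have total mass
one. Powers such as $H^2$ are pointwise. Let
\begin{align}\label{eq:Hpsi}
I=pJ,&& H_p=I+I*G_p*I,&& \psi_p=\sum_{n\ge0}(100H_p^2)^{*n}.
\end{align}
The function $\psi_p$ is a chain of bubbles. If $\|H_p\|_2\le\frac1{20}$, then
$\|100H_p^2\|_1\le\frac14$ and $\|\psi_p\|_1\le\frac43$.

The following proposition takes the place of both the lace expansion and its
diagrammatic bounds.

\begin{prp}\label{prp:inverse}
If $p>0$ and $\|H_p\|_2\le\frac1{20}$, then there is a symmetric function
$\Sigma_p$ such that $K_p=\Sigma_p-I$ satisfies
\begin{align}\label{eq:inverse}
K_p*G_p=\delta,&& |\Sigma_p(x)-\delta(x)|\le\tfrac12\psi_p(x)^{3/2}\quad(x\in\Zd).
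\end{align}
\end{prp}

Its hypothesis holds up to the critical point as soon as the random-walk bubble
\[
B_J=\int_{\Td}\frac{\hat J(k)^2}{(1-\hat J(k))^2}\,dk
\]
is small.

\begin{prp}\label{prp:IR}
There is an absolute constant $B_0>0$ such that, if $B_J\le B_0$, then
$\|H_p\|_2\le\frac1{20}$ for all $p\le\pc$, and
\begin{align}\label{eq:IR}
\hat K_{\pc}(0)=0,&& \hat K_{\pc}(k)\ge\frac{\pc}2\big(1-\hat J(k)\big),&&
\sum_x|x|^2|K_{\pc}(x)|<\infty.
\end{align}
Moreover, $B_J=O(d^{-1})$ as $d\to\infty$ for the nearest-neighbor model, and
$B_J=O(L^{-d})$ as $L\to\infty$ for the spread-out model.
\end{prp}

To state the theorem with the constants of \cite{s07}, let
\begin{align*}
\tau=\sum_x\tanh(\pc J(x)),&& D(x)=\frac{\tanh(\pc J(x))}\tau,&&
\sigma^2=\sum_x|x|^2D(x),&& a_d=\frac{d\,\Gamma(\frac d2-1)}{2\pi^{d/2}}.
\end{align*}

\begin{thm}\label{thm:main}
Let $d>4$ and $B_J\le B_0$. This includes the nearest-neighbor model with
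$d\gg1$ and the spread-out model with $L\gg1$. There is a unique summable
function $\Pi$ such that
\begin{align}\label{eq:Pi}
G_{\pc}=\Pi+\Pi*\tau D*G_{\pc},
\end{align}
and it satisfies $\Pi(x)=O(|x|^{-3(d-2)})$. For every $\eps>0$ and $x\ne o$,
\begin{align}\label{eq:asy}
G_{\pc}(x)=\frac A\tau\,\frac{a_d}{\sigma^2|x|^{d-2}}\Big(1+O\big(|x|^{-2+\eps}\big)\Big),
\end{align}
where the implied constant depends on $J$ and $\eps$, and
\begin{align}\label{eq:constants}
\tau=\Big(\sum_x\Pi(x)\Big)^{-1},&&
A=\Big(1+\frac\tau{\sigma^2}\sum_x|x|^2\Pi(x)\Big)^{-1}.
\end{align}
In particular, the anomalous dimension $\eta$ vanishes and \eqref{eq:MF} holds.
\end{thm}

This contains \cite[Theorem~1.3]{s07}. The function $\Pi_{\pc}$ of that paper is
a summable solution of \eqref{eq:Pi}, so it is our $\Pi$. With $\rho=2(d-4)\ge2$,
the error exponent there is $\rho\wedge2-\eps=2-\eps$ for the spread-out model and
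$((\rho-\eps)\wedge2)/d$ for the nearest-neighbor model. The improvement of the
latter to $2-\eps$ also follows from \cite{ls24a}, given Sakai's bounds. The
finite-volume identity of \cite[Proposition~1.1]{s07} plays no role here and is
not reproved.

Besides the facts on $\pc$ and the bubble condition quoted above, and textbook
analysis, we use three results. The first two hold for any ferromagnetic pair
couplings on a finite set, in zero field.
\begin{itemize}
\item[(G)] Griffiths' inequalities \cite{g67}: $\Exp{\vp_x\vp_y}$ is nonnegative
and nondecreasing in each coupling.
\item[(L)] Lebowitz' inequality \cite{l74}: the derivative of $\Exp{\vp_x\vp_y}$
in the coupling of $\{u,v\}$ satisfies
\[
\Exp{\vp_x\vp_y\vp_u\vp_v}-\Exp{\vp_x\vp_y}\Exp{\vp_u\vp_v}
\le\Exp{\vp_x\vp_u}\Exp{\vp_y\vp_v}+\Exp{\vp_x\vp_v}\Exp{\vp_y\vp_u}.
\]
\item[(S)] The Green's function of simple random walk on $\Zd$ equals
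$a_d|x|^{2-d}+O(|x|^{-d})$ \cite[Theorem~4.3.1]{ll10}.
\end{itemize}

\subsection{Organization}

Section~\ref{s:inverse} proves Proposition~\ref{prp:inverse} and is the heart of
the paper. In Section~\ref{s:IR} we derive Proposition~\ref{prp:IR} by a
continuity argument for the single quantity $\|H_p\|_2$. Section~\ref{s:decay}
deduces Theorem~\ref{thm:main} from the two propositions by Fourier analysis.

\section{Inverse of the two-point function}\label{s:inverse}

In this section we fix $p>0$ and drop it from the notation. We work in a cube
$\Lambda$ centered at $o$, over which all site variables range. The functions
$G$, $H$ and $\psi$ are the infinite-volume ones, and they serve as upper bounds.

\subsection{Random-walk representation}

For $a\in[0,1]^\Lambda$, we replace each spin $\vp_x$ in the Hamiltonian by the
damped spin $a_x\vp_x$. Let $Z_a$ and $\Exp{\cdot}_a$ be the partition function
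and the average for the resulting couplings $a_xa_yI(x-y)$. The original model is
$a=\one$. By (G),
\[
0\le\Exp{\vp_x\vp_y}_a\le G(x-y).
\]
We write $ab$ for the sitewise product, $a^{x,t}$ for $a$ with $a_x$ replaced by
$ta_x$, and $\cA(a)=\{x:a_x<1\}$ for the set of damped sites.

Given $c\in\mathbb{R}^\Lambda$, let $\Phi_a=\sum_yc_ya_y\vp_y$ and
\begin{align}\label{eq:FEw}
F_a(x)=\Exp{a_x\vp_x\Phi_a}_a,&&
E_a(x)=c_x+\sum_zI(x-z)F_a(z),&&
w_a(x,t)=a_x^2\,\frac{Z_{a^{x,t}}}{Z_a}.
\end{align}
The next identity is one step of the random-walk representation of \cite{bfs82}.

\begin{lmm}\label{lmm:step}
For all $a$, $c$ and $x$,
\begin{align}\label{eq:step}
F_a(x)=\int_0^1w_a(x,t)\,E_{a^{x,t}}(x)\,dt.
\end{align}
\end{lmm}

\begin{proof}
Let $f(t)=Z_{a^{x,t}}\Exp{\vp_x\Phi_{a^{x,t}}}_{a^{x,t}}$. Flipping $\vp_x$ shows
that $f(0)=0$. The $t$-derivative of $\Phi_{a^{x,t}}$ is $c_xa_x\vp_x$, and that of
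the exponent in the Boltzmann factor is $a_x\vp_x\sum_zI(x-z)a_z\vp_z$. Since
$\vp_x^2=1$, we get $f'(t)=a_xZ_{a^{x,t}}E_{a^{x,t}}(x)$. Now use
$F_a(x)=a_xf(1)/Z_a$.
\end{proof}

Differentiating $\log Z_{a^{x,s}}$ in $s$ gives
\begin{align}\label{eq:wV}
w_a(x,t)=a_x^2\,e^{-\int_t^1V_a(x,s)\,ds},&&
V_a(x,s)=\sum_yI(x-y)\,a_xa_y\Exp{\vp_x\vp_y}_{a^{x,s}}\ge0,
\end{align}
so $0\le w_a\le1$. Taking $a=\one$ and $c=\delta(\cdot-y)$ in \eqref{eq:step}, and
letting $\Lambda\uparrow\Zd$, we find $G\le\delta+I*G$. Hence
\begin{align}\label{eq:GH}
I*G\le H,&& G\le\delta+H,&& V_a(x,s)\le H(o).
\end{align}

Substituting \eqref{eq:step} into the definition of $E_a$ yields the recursion
\begin{align}\label{eq:rec}
E_a(x)=c_x+\sum_zI(x-z)\int_0^1w_a(z,t)\,E_{a^{z,t}}(z)\,dt.
\end{align}
It describes a walk that jumps to $z$, damps the spin there by a factor $t$, and
continues in the new environment. A \emph{path} from $x_0=x$ is a sequence
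$(x_1,t_1,\dots,x_n,t_n)\in(\Lambda\times[0,1])^n$ of any length $n\ge1$. The
damping that it produces is
\begin{align*}
b_0=\one,&& b_i=b_{i-1}^{x_i,t_i},&&\text{so that}\quad\cA(b_n)\subset\{x_1,\dots,x_n\}.
\end{align*}
Let $\nu_{a,x}$ be the measure on paths from $x$ with density
\[
\prod_{i=1}^nI(x_{i-1}-x_i)\prod_{i=1}^{n-1}w_{ab_{i-1}}(x_i,t_i)\;dt_1\cdots dt_n.
\]
The last site carries no factor $w$.

\begin{lmm}\label{lmm:paths}
For all $a$ and all $x,y,z$,
\begin{align}\label{eq:paths}
\nu_{a,x}(x_n=z)\le H(x-z),&&
\int\one\{x_n=z\}\sum_{i=1}^{n-1}\one\{x_i=y\}\,d\nu_{a,x}\le H(x-y)H(y-z).
\end{align}
\end{lmm}

\begin{proof}
Take $c=I(\cdot-z)$. Then $0\le E_b(x)\le H(x-z)$ for all $b$ and $x$, by (G) and
\eqref{eq:FEw}. Iterating \eqref{eq:rec} and dropping the nonnegative remainder
gives $\nu_{a,x}(x_n=z,\ n\le N)\le E_a(x)$ for every $N$. This proves the first
bound. For the second, cut the path after step $i$. Its density is the density of
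the first piece under $\nu_{a,x}$, times $w_{ab_{i-1}}(y,t_i)\le1$, times the
density of the second piece under $\nu_{ab_i,y}$. Apply the first bound to the
second piece, and then to the first.
\end{proof}

\subsection{Dependence on the environment}

We compare $E_a$ with $E_\one$ by changing the weights along the path one at a
time.

\begin{lmm}\label{lmm:duhamel}
For all $a$, $c$ and $x$,
\begin{align}\label{eq:duhamel}
E_a(x)-E_\one(x)=\int\big(w_{ab_{n-1}}-w_{b_{n-1}}\big)(x_n,t_n)\;E_{b_n}(x_n)\,d\nu_{a,x}.
\end{align}
\end{lmm}

\begin{proof}
Let $\Delta_b=E_{ab}-E_b$. By \eqref{eq:rec} and $(ab)^{z,t}=a\,b^{z,t}$,
\[
\Delta_b(x)=\sum_zI(x-z)\int_0^1\Big((w_{ab}-w_b)(z,t)\,E_{b^{z,t}}(z)
 +w_{ab}(z,t)\,\Delta_{b^{z,t}}(z)\Big)dt.
\]
Iterate this $N$ times, starting from $b=\one$. We obtain the contribution to
\eqref{eq:duhamel} from $n\le N$, and a remainder bounded by
$\nu_{a,x}(n=N)\sup_{b,z}|\Delta_b(z)|$. The supremum is finite, and so is the
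total mass of $\nu_{a,x}$ by Lemma~\ref{lmm:paths}. Hence the remainder tends to
zero.
\end{proof}

The factor $E_{b_n}$ in \eqref{eq:duhamel} does not involve $a$: the walk has
forgotten the environment in which it started. The other factor is controlled by
a single bubble.

\begin{lmm}\label{lmm:w}
For all $a,b,z,t$,
\begin{align}\label{eq:w}
|w_{ab}(z,t)-w_b(z,t)|\le\sum_{v\in\cA(a)}(\delta+2H^2)(v-z).
\end{align}
\end{lmm}

\begin{proof}
Write $\cA=\cA(a)$. If $z\in\cA$, use $0\le w\le1$. Suppose that $z\notin\cA$. By
\eqref{eq:wV}, it is enough to bound $|V_b(z,s)-V_{ab}(z,s)|$ uniformly in $s$.
Put $b'=b^{z,s}$. The couplings for $b'$ and $ab'$ differ only on pairs $\{v,v'\}$
with $v\in\cA$, and by at most $I(v-v')$. Interpolating linearly between them and
using (L) and (G), we get
\[
0\le\Exp{\vp_z\vp_y}_{b'}-\Exp{\vp_z\vp_y}_{ab'}
\le\sum_{v\in\cA}\sum_{v'}I(v-v')\big(G(z-v)G(y-v')+G(z-v')G(y-v)\big).
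\]
We multiply by $I(z-y)$ and sum over $y$. The factor $a_y$ in $V_{ab}$ contributes
at most a further $\sum_{v\in\cA}I(z-v)G(z-v)$. Altogether,
\[
|V_b(z,s)-V_{ab}(z,s)|\le\sum_{v\in\cA}\Big(G\cdot(I*G*I)+(I*G)^2+G\cdot I\Big)(z-v)
\le2\sum_{v\in\cA}H(z-v)^2,
\]
where the last step uses \eqref{eq:GH} and $z\ne v$.
\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition~\ref{prp:inverse}]
Let $g=\sqrt\psi$. Then $g(o)\ge1$, and $g>0$ everywhere because the support of $J$
generates $\Zd$. Since $\psi=\delta+100H^2*\psi$, we have
\begin{align}\label{eq:super}
H^2*g^2\le\tfrac1{100}\,g^2.
\end{align}
Keeping a single term of this convolution gives the first of the following
bounds, and the Cauchy--Schwarz inequality gives the second:
\begin{align}\label{eq:CS}
H(x-z)\,g(z)\le\tfrac1{10}\,g(x),&&
\sum_yH(x-y)\,g(y)^2H(y-z)\le\tfrac1{100}\,g(x)g(z).
\end{align}

The matrix $(\Exp{\vp_x\vp_y}_\one)_{x,y\in\Lambda}$ is positive definite. Hence
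there is a unique $c$ with $F_\one=\delta$, and for this choice $E_\one=c+I$ on
$\Lambda$. Let $\lambda$ be the smallest constant such that
\begin{align}\label{eq:ansatz}
|E_a(x)-E_\one(x)|\le\lambda\,g(x)\sum_{v\in\cA(a)}g(v)^2
\qquad\text{for all $a$ and $x$}.
\end{align}
It is finite, since $\Lambda$ is finite, $g>0$ and $E_a(x)$ is bounded. We will show
that $\lambda\le0.3$.

First, \eqref{eq:step} with $a=\one$ says that
$\delta(x)=\int_0^1w_\one(x,t)E_{\one^{x,t}}(x)\,dt$. By \eqref{eq:ansatz}, each
$E_{\one^{x,t}}(x)$ is within $\lambda g(x)^3$ of $E_\one(x)$. Also
$\frac{19}{20}\le e^{-H(o)}\le w_\one\le1$, by \eqref{eq:wV} and \eqref{eq:GH}.
Dividing by $\int_0^1w_\one(x,t)\,dt$, we find
\begin{align}\label{eq:E1}
|E_\one(x)-\delta(x)|\le\tfrac1{19}\delta(x)+\lambda g(x)^3.
\end{align}

Next, consider a path that ends at $x_n=z$. By \eqref{eq:ansatz}, \eqref{eq:E1} and
$\delta\le g^3$,
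\[
|E_{b_n}(z)|\le(2+2\lambda)\,g(z)^3+\lambda\,g(z)\sum_{i=1}^{n-1}g(x_i)^2.
\]
We integrate this using \eqref{eq:paths} and then \eqref{eq:CS}:
\begin{align*}
\int_{\{x_n=z\}}|E_{b_n}(z)|\,d\nu_{a,x}
&\le(2+2\lambda)H(x-z)g(z)^3+\lambda g(z)\sum_yH(x-y)g(y)^2H(y-z)\\
&\le(0.2+0.21\lambda)\,g(x)g(z)^2.
\end{align*}
Therefore, by Lemmas~\ref{lmm:duhamel}--\ref{lmm:w} and \eqref{eq:super},
\begin{align*}
|E_a(x)-E_\one(x)|&\le(0.2+0.21\lambda)\,g(x)\sum_{v\in\cA(a)}\big((\delta+2H^2)*g^2\big)(v)\\
&\le1.02\,(0.2+0.21\lambda)\,g(x)\sum_{v\in\cA(a)}g(v)^2.
\end{align*}
By minimality, $\lambda\le1.02\,(0.2+0.21\lambda)$, so $\lambda\le0.3$. Now
\eqref{eq:E1} gives $|c+I-\delta|\le\frac12g^3$ on $\Lambda$.

Finally, extend $c$ by zero outside $\Lambda$. It is symmetric by uniqueness, and
it is dominated by the summable function $\delta+I+\frac12g^3$, which does not
depend on $\Lambda$. Along a subsequence of cubes $\Lambda\uparrow\Zd$, it converges
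pointwise to some $K$. By dominated convergence, the identity
$\sum_y\Exp{\vp_x\vp_y}_\one c_y=\delta(x)$ becomes $G*K=\delta$. The function
$\Sigma=K+I$ satisfies \eqref{eq:inverse}.
\end{proof}

\subsection{Comparison to the lace expansion}

Substituting \eqref{eq:duhamel} into itself repeatedly would generate a lace
expansion, much as inclusion-exclusion does for self-avoiding walk
\cite{bs85,s06}, with one factor \eqref{eq:w} for each edge of the lace. The bound
\eqref{eq:ansatz} handles all orders at once, and its three factors of $g$ play the
role of the three edge-disjoint paths in \cite{s07}.

Chains of bubbles occur in \cite{s07} as parts of the diagrams. Here the square
root of the chain is used as the majorant itself, a device that we have not found
in the literature. The second bound in \eqref{eq:CS} is then a substitute for the
convolution estimate \cite[Proposition~5.1(ii)]{s07}. It requires no power-law
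decay, and its constant does not depend on $d$ or $J$. This is why the two models
need no separate treatment.

\section{Bounds up to the critical point}\label{s:IR}

We prove Proposition~\ref{prp:IR} by the forbidden-interval argument that is usual
for the lace expansion (see \cite{s06}). In Sections~\ref{ss:boot} and
\ref{ss:lemmas}, unspecified constants are independent of $d$, $J$ and $p$.

\subsection{The continuity argument}\label{ss:boot}

Let $\omega_k(x)=1-\cos(k\cdot x)=2\sin^2(k\cdot x/2)$. Then
\begin{align}\label{eq:omega}
\omega_k(x_1+\dots+x_n)\le n\sum_{i=1}^n\omega_k(x_i)\le n^2\max_i\omega_k(x_i).
\end{align}
We use two lemmas, which are proved in Section~\ref{ss:lemmas}.

\begin{lmm}\label{lmm:weight}
Let $f\ge0$ satisfy $\|f\|_1\le r<1$. Let $W\ge0$ satisfy $W(o)=0$ and
$W(x_1+\dots+x_n)\le n^s\max_iW(x_i)$ for all $n$ and $x_1,\dots,x_n$. Then
$\|W\sum_{n\ge0}f^{*n}\|_q\le C(r,s)\|Wf\|_q$ for all $q\in[1,\infty]$.
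\end{lmm}

\begin{lmm}\label{lmm:convex}
Let $K\in\ell^1$ and $G\in\ell^2$ be real and even, with $K*G=\delta$ and
$\hat G\ge0$. Then $\|\omega_kG\|_\infty\le2\|G\|_2^2\,\|\omega_kK\|_1$.
\end{lmm}

\begin{proof}[Proof of Proposition~\ref{prp:IR}, except for the bounds on $B_J$]
Suppose that $p>0$ and $\|H_p\|_2\le\theta$, where $\theta\le\frac1{20}$ is an
absolute constant to be chosen. We omit the subscript $p$. By
Proposition~\ref{prp:inverse},
\begin{align}\label{eq:Sigma1}
\|\Sigma-\delta\|_1\le\tfrac12\|\psi\|_1^{3/2}\le\tfrac12(\tfrac43)^{3/2}<0.8.
\end{align}
By \eqref{eq:GH}, $\|G\|_2^2\le2$. Since $G$ is a limit of covariances,
$\hat G\ge0$. As $\hat K\hat G=1$ almost everywhere and $\hat K$ is continuous, it
follows that $\hat K\ge0$. In particular, $p\le\hat\Sigma(0)\le2$.

Let $u=\|\omega_kI\|_1=p(1-\hat J(k))$ and $v=\|\omega_k\Sigma\|_1<\infty$. By
\eqref{eq:omega} with $n=3$, the bound $G\le1$ and Lemma~\ref{lmm:convex},
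\[
\|\omega_kH\|_\infty\le u+3\big(2pu+p^2\|\omega_kG\|_\infty\big)\le C(u+v).
\]
Lemma~\ref{lmm:weight} with $f=100H^2$ and $W=\omega_k^2$ gives
$\|\omega_k\sqrt\psi\|_\infty\le C\|\omega_kH\|_\infty$. Since $\omega_k(o)=0$ and
$\|\psi-\delta\|_1\le C\theta^2$, we conclude from \eqref{eq:inverse} that
\[
v\le\tfrac12\|\omega_k\sqrt\psi\|_\infty\,\|\psi-\delta\|_1\le C\theta^2(u+v).
\]
Fix $\theta$ so that $C\theta^2\le\frac13$ here. Then $v\le u/2$, that is,
\begin{align}\label{eq:IRp}
\|\omega_k\Sigma\|_1\le\frac p2\big(1-\hat J(k)\big),\qquad\text{and hence}\qquad
\hat K(k)-\hat K(0)\ge\frac p2\big(1-\hat J(k)\big).
\end{align}
Consequently
\[
|\hat H|\le p|\hat J|+p^2\hat J^2\hat G
\le p|\hat J|+\frac{2p\hat J^2}{1-\hat J}\le\frac{8|\hat J|}{1-\hat J},
\]
and $\|H\|_2\le8\sqrt{B_J}$. With $B_0=(\theta/16)^2$, we have shown that
$\|H_p\|_2$ takes no value in $(\theta/2,\theta]$.

For $p<p'<\pc$, (L) and (G) give $0\le G_{p'}-G_p\le(p'-p)\,G_{p'}*J*G_{p'}$, so
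$\|G_{p'}-G_p\|_1\le(p'-p)\chi_{p'}^2$. Thus $\|H_p\|_2$ is continuous on
$[0,\pc)$. It vanishes at $p=0$, so it is at most $\theta/2$ throughout. The
finite-volume two-point function is continuous in $p$ and nondecreasing in both $p$
and $\Lambda$. Therefore $G_p\uparrow G_{\pc}$ as $p\uparrow\pc$, and
$\|H_{\pc}\|_2\le\theta/2$ as well.

In particular, \eqref{eq:IRp} holds at $\pc$. Letting $k\to0$ along the coordinate
axes in its first part, we get $\sum_x|x|^2|K_{\pc}(x)|<\infty$ from Fatou's lemma.
If $\hat K_{\pc}(0)$ were positive, then $\hat K_{\pc}$ would have no zero, and
$G_{\pc}$ would be summable by Wiener's lemma. This contradicts
$\chi_{\pc}=\infty$, and \eqref{eq:IR} follows.
\end{proof}

\subsection{Proofs of the two lemmas}\label{ss:lemmas}

\begin{proof}[Proof of Lemma~\ref{lmm:weight}]
For $n\ge1$ we have $Wf^{*n}\le n^{s+1}(Wf)*f^{*(n-1)}$. By Young's inequality, the
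claim holds with $C(r,s)=\sum_{n\ge1}n^{s+1}r^{n-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:convex}]
The Fourier transform of $\omega_kf$ is
$\hat f(l)-\frac12(\hat f(l+k)+\hat f(l-k))$. Since $\hat G=1/\hat K$ and
$t\mapsto1/t$ is convex for $t>0$, for almost every $l$ we have
\[
\hat G(l)-\hat G(l\pm k)\le\hat G(l)^2\big(\hat K(l\pm k)-\hat K(l)\big).
\]
Averaging over the sign gives
$\widehat{\omega_kG}\le-\hat G^2\,\widehat{\omega_kK}\le\hat G^2\|\omega_kK\|_1$. The
left side has integral zero, so its $L^1$ norm is twice the integral of its
positive part. This norm bounds $\|\omega_kG\|_\infty$.
\end{proof}

\subsection{The nearest-neighbor and spread-out models}

The bounds on $B_J$ are standard (cf.\ \cite{s06}). We include the proofs, which
complete the proof of Proposition~\ref{prp:IR}.

For the nearest-neighbor model, $B_J\le\|\hat J\|_4^2\,\|(1-\hat J)^{-1}\|_4^2$, and
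$\|\hat J\|_4^4=J^{*4}(o)\le3(2d)^{-2}$. For $d\ge9$, the function $1-\hat J$ is the
average of its nine-dimensional versions over all choices of nine coordinates. By
Jensen's inequality, $\|(1-\hat J)^{-1}\|_4$ is at most its value for $d=9$, which
is finite. Hence $B_J=O(d^{-1})$.

For the spread-out model, we let constants depend on $d$ and $\mu$. The density
$\mu$ is bounded, and it is bounded away from zero on some open cube. For large $L$
we thus have $J\le CL^{-d}$ and $J\ge cU$, where $U$ is the uniform distribution on
a lattice cube of side $\ell\asymp L$. In particular, the support of $J$ generates
$\Zd$, and for $k\in\Td$,
\[
1-\hat J(k)\ge c\big(1-|\hat U(k)|\big)
=c\bigg(1-\prod_{i=1}^d\Big|\frac{\sin(\ell k_i/2)}{\ell\sin(k_i/2)}\Big|\bigg)
\ge c'\big(L^2|k|^2\wedge1\big).
\]
Since $d>4$, this gives
$B_J\le C\int_{|k|\le1/L}(L|k|)^{-4}dk+C\|J\|_2^2=O(L^{-d})$.\qed

\section{Decay of the critical two-point function}\label{s:decay}

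We now prove Theorem~\ref{thm:main}. Fix $J$ with $B_J\le B_0$, set $p=\pc$ and
omit the subscript. No further smallness is needed, so constants may depend on $d$,
$J$ and the exponents in use. We know that $G\in\ell^2$ and $\hat G=1/\hat K$. By
\eqref{eq:IR} and the assumption on the support of $J$, we have
$\hat K(k)\ge c|k|^2$ on $\Td$.

\subsection{Dyadic decomposition}

Fix a smooth function $\phi$ with compact support in $(-2\pi,2\pi)^d$, equal to one
near the origin, whose translates by $2\pi\Zd$ sum to one. The function
$\zeta(\xi)=\phi(\xi)-\phi(2\xi)$ is supported in a shell
$\Omega=\{c_0<\|\xi\|_\infty<2\pi-c_0\}$ with $c_0>0$. Below, $r$ ranges over
$\{1,\frac12,\frac14,\dots\}$. Since $\sum_r\zeta(k/r)=\phi(k)$ for $k\ne0$, any $f$
with $\hat f\in L^1(\Td)$ can be written as
\begin{align*}
f=\sum_rf_r,&&
f_r(x)=r^d\int_{\Omega}\zeta(\xi)\hat f(r\xi)\,e^{-ir\xi\cdot x}\frac{d\xi}{(2\pi)^d}.
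\end{align*}
Let $\|\cdot\|_{(m)}$ be the Sobolev norm of $W^{m,2}(\Omega)$.

\begin{lmm}\label{lmm:shell}
For every integer $m\ge0$ and every $q\in[2,\infty]$,
\[
\big\|(1+r|x|)^mf_r\big\|_q\le C\,r^{d-d/q}\,\|\hat f(r\,\cdot)\|_{(m)}.
\]
\end{lmm}

\begin{proof}
Integration by parts turns each factor $rx_i$ into a derivative in $\xi_i$. The
case $q=\infty$ follows because $\Omega$ is bounded. The case $q=2$ follows from
Parseval's identity, since $r\Omega$ covers each point of the torus at most $2^d$
times. H\"older's inequality gives the remaining cases.
\end{proof}

\subsection{Upper bound}

Following the idea of Hara \cite{h08}, we alternate between moments of $K$ and decay
of $G$. For $s>0$ and $q\ge2$, Lemma~\ref{lmm:weight} with $W=|x|^{2s}$ and the
finite range of $J$ give
\[
\big\||x|^s\sqrt\psi\big\|_q\le C\big\||x|^sH\big\|_q\le C\big(1+\big\||x|^sG\big\|_q\big).
\]
By \eqref{eq:inverse}, it follows that
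\begin{align}\label{eq:GtoK}
|x|^sG\in\ell^3\ \Rightarrow\ |x|^{3s}K\in\ell^1,&&
|x|^sG\in\ell^\infty\ \Rightarrow\ |x|^{3s}K\in\ell^\infty.
\end{align}

In the other direction, suppose that $|x|^mK\in\ell^1$ for an integer $m\ge2$. Since
$\hat K$ and its gradient vanish at the origin, the functions
\[
\hat K_r(\xi)=r^{-2}\hat K(r\xi)
\]
are bounded in $C^m(\Omega)$, uniformly in $r$. They are also uniformly bounded
away from zero on $\Omega$. Hence $\|\hat G(r\,\cdot)\|_{(m)}\le Cr^{-2}$. For
$0\le s\le m$ we have $|x|^s\le r^{-s}(1+r|x|)^m$, so Lemma~\ref{lmm:shell} gives
$\||x|^sG\|_q\le C\sum_rr^{d-2-d/q-s}$. Thus
\begin{align}\label{eq:KtoG}
|x|^mK\in\ell^1\ \Rightarrow\ |x|^sG\in\ell^q
\qquad\text{if }0\le s\le m\text{ and }s<d-2-\frac dq.
\end{align}

By \eqref{eq:IR}, the hypothesis of \eqref{eq:KtoG} holds for $m=2$. Suppose that it
holds for some $m$ with $2\le m\le d-3$. We may take $q=3$ and $s=\frac{m+1}3$,
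because $\frac{d-2}3<\frac{2d}3-2$ when $d>4$. By \eqref{eq:GtoK}, the hypothesis
then holds for $m+1$. By induction it holds for $m=d-2$. Taking $q=\infty$ in
\eqref{eq:KtoG} and using \eqref{eq:GtoK} once more, we arrive at
\begin{align}\label{eq:Kdecay}
K(x)=O(|x|^{-\alpha})\qquad\text{for every }\alpha<3(d-2).
\end{align}

\subsection{Asymptotics}

Let $\kappa=-\sum_x|x|^2K(x)$, which is positive since $\hat K(k)\ge c|k|^2$. We show
that, for $\eps\in(0,1)$,
\begin{align}\label{eq:kappa}
G(x)=\frac{a_d}{\kappa|x|^{d-2}}+O(|x|^{-d+\eps}).
\end{align}
Given \eqref{eq:Kdecay}, this is a case of \cite[Theorem~1.2]{ls24a}. We give a short
proof, using the subtraction of the leading term from \cite{sl22,ls24a}.

Let $N=\delta-\frac1{2d}\one\{|x|=1\}$ and $R=K-\kappa N$. Define $\hat N_r$ and
$\hat R_r$ by the same rescaling as $\hat K_r$. The function $R$ is symmetric, and
$\sum_xR(x)=\sum_x|x|^2R(x)=0$. Therefore
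\begin{align}\label{eq:R}
\hat R_r(\xi)=r^{-2}\sum_xR(x)\Big(\cos(r\xi\cdot x)-1+\tfrac12(r\xi\cdot x)^2\Big).
\end{align}
We use \eqref{eq:Kdecay} with $\alpha=3(d-2)-\eps$. Since $d\ge5$, we have
$\alpha\ge d+4-\eps$ and $2\alpha>3d$. Split \eqref{eq:R} into three parts.
\begin{itemize}
\item[(i)] For $r|x|\le1$, the bracket is $O(r^4|x|^4)$ in $C^d(\Omega)$. These terms
contribute at most $Cr^2\sum_{0<|x|\le1/r}|x|^{-d+\eps}\le Cr^{2-\eps}$ to
$\|\hat R_r\|_{(d)}$.
\item[(ii)] For $r|x|>1$, the polynomial part of the bracket is $O(r^2|x|^2)$ in
$C^d(\Omega)$. It contributes at most
$C\sum_{|x|>1/r}|x|^{-d-2+\eps}\le Cr^{2-\eps}$.
\item[(iii)] By Parseval's identity, the cosines with $r|x|>1$ contribute at most
\[
Cr^{-2-d/2}\Big(\sum_{|x|>1/r}(r|x|)^{2d}|x|^{-2\alpha}\Big)^{1/2}
\le Cr^{\alpha-d-2}\le Cr^{2-\eps}.
\]
\end{itemize}
Thus $\|\hat R_r\|_{(d)}\le Cr^{2-\eps}$. In particular, both $\hat N_r$ and
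$\hat K_r=\kappa\hat N_r+\hat R_r$ are bounded in $W^{d,2}(\Omega)$ and bounded away
from zero, uniformly in $r$. The space $W^{d,2}(\Omega)$ is an algebra, and
reciprocals of such functions stay bounded in it. Both facts follow from H\"older's
inequality and the Sobolev embeddings $W^{d,2}\subset W^{i,2d/i}$, $0\le i\le d$.

Let $f=G-S/\kappa$, where $S$ is the Green's function of simple random walk, so that
$\hat S=1/\hat N$. Then
\[
\|\hat f(r\,\cdot)\|_{(d)}
=r^{-2}\bigg\|\frac{\hat R_r}{\kappa\hat N_r\hat K_r}\bigg\|_{(d)}\le Cr^{-\eps}.
\]
By Lemma~\ref{lmm:shell} with $q=\infty$,
\[
|f(x)|\le C\sum_rr^{d-\eps}(1+r|x|)^{-d}\le C|x|^{-d+\eps}.
\]
Together with (S), this proves \eqref{eq:kappa}.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to construct $\Pi$ and to express $\kappa$ in terms of it. Let
\[
T=K+\tau D=\Sigma-(I-\tanh I).
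\]
We have $0\le I-\tanh I\le H^3/3$, so \eqref{eq:Sigma1} gives $\|\delta-T\|_1<0.9$.
Hence $T$ has the summable, symmetric convolution inverse
$\Pi=\sum_{n\ge0}(\delta-T)^{*n}$. Convolving $(T-\tau D)*G=\delta$ with $\Pi$ gives
\eqref{eq:Pi}. Conversely, if a summable $\Pi'$ solves \eqref{eq:Pi}, then
convolution with $K$ gives $\Pi'*T=\delta$, so $\Pi'=\Pi$. By \eqref{eq:kappa} and
\eqref{eq:GtoK}, $T(x)=O(|x|^{-3(d-2)})$. Lemma~\ref{lmm:weight} with
$f=|\delta-T|$ transfers this bound to $\Pi$.

Now $\hat K=1/\hat\Pi-\tau\hat D$. Since $\hat K(0)=0$, we get $\tau=1/\hat\Pi(0)$.
Comparing the coefficients of $|k|^2/(2d)$ at $k=0$ gives
\[
\kappa=\tau^2\sum_x|x|^2\Pi(x)+\tau\sigma^2=\frac{\tau\sigma^2}A.
\]
This proves \eqref{eq:constants} and turns \eqref{eq:kappa} into \eqref{eq:asy}, which
says in particular that $\eta=0$. Since $G\in\ell^2$, the bubble condition holds, and
so does \eqref{eq:MF}.
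\end{proof}

\end{document}
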